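# A short proof of the invariance of the categorical trisection invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meusburger, Mulevičius and Torzewska constructed 4-manifold invariants from trisection diagrams, three spherical fusion categories and a bimodule category, under a non-vanishing hypothesis. We give a short proof of their theorem. We write the invariant as one explicit state sum in which each of the three colours can be moved independently of the others. Handle slides and stabilisation then follow from the same sliding lemma. We also prove that the non-vanishing hypothesis always holds.

## 1. Introduction

Manifolds are smooth, oriented and connected. Categories are $\mathbb C$-linear, module categories are finite semisimple, and $d_x$ is the dimension of an object $x$. The dimension of a category is the sum of $d_x^2$ over its simple objects.

A *cut system* on a closed surface of genus $g\ge1$ is a set of $g$ disjoint simple closed curves that cut it into a sphere with $2g$ holes. A *triple* is a closed surface with three cut systems in general position, of colours $1,2,3$. It is a *trisection diagram* if, for some $k$, every pair of colours is a Heegaard diagram of $\#^k(S^1\times S^2)$.

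Let $S_i$ be the triple on the torus in which the curve of colour $i$ crosses the other two once each, these two being parallel. The standard diagram of the 4-sphere is $S=S_1\#S_2\#S_3$. We fix a base point of $S$, off the curves, at which connected sums are formed.

**Theorem (Gay–Kirby [GK, Thm 4, Cor. 12]).** *Every closed 4-manifold has a trisection diagram. Any two diagrams of the same manifold are related by diffeomorphisms, isotopies of a cut system, handle slides within a cut system, and the move $T\leftrightarrow T\#S$.*

The algebraic data of [MMT] are:

- spherical fusion categories $\mathcal A,\mathcal B,\mathcal C$;
- an indecomposable $(\mathcal C,\mathcal B)$-bimodule category $\mathcal M$ with a bimodule trace, whose set of simple objects we call $I$;
- a pivotal functor $\Phi:\mathcal A\to\mathrm{End}_{(\mathcal C,\mathcal B)}(\mathcal M)$.

From these data, [MMT] define the *averaged evaluation* $\mathrm{av}(T)$ of a diagram $T$. They also define $\mathrm{av}_m(S')$, where $S'$ is $S$ with a disc at the base point removed and with boundary label $m\in I$. Both definitions are recalled in Section 4. Their main theorem is the following.

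**Theorem 1 ([MMT, Theorem A; Thm 4.28 and Cor. 4.32]).** *Suppose that $\mathrm{av}_m(S')\ne0$ for all $m\in I$. Then $C_{st}=\mathrm{av}_m(S')/d_m$ is independent of $m$. If $\xi^3=C_{st}$, then for a trisection diagram $T$ of genus $g$ the number $\xi^{-g}\,\mathrm{av}(T)$ depends only on the 4-manifold described by $T$.*

### Previous work

The case $\mathcal M=\mathrm{Vect}$ is the Hopf triplet invariant of Chaidez, Cotler and Cui [CCC]. In that case Mochida [Mo] has proved that the hypothesis always holds.

To my knowledge, the only previous proof of Theorem 1 is the one in [MMT]. It rests on Meusburger's polygon calculus [Me], which supplies the coloured Reidemeister moves, a cutting and gluing theorem, and independence of the way the surface is cut. To show that $C_{st}$ is independent of $m$, it constructs a second bimodule trace from punctured diagrams and invokes the uniqueness theorem for module traces. It then carries out a pictorial computation, handle by handle, on a diagram in standard position.

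### What is new

Our proof uses none of those steps, and no result of [MMT] or [Me]. It rests on three observations.

1. The evaluation is a tensor contraction weighted by Euler characteristics of regions. This formula involves no cutting of the surface.
2. The data make $\mathcal M$ a module over a single Deligne product, in which crossings are identities. So there are no Reidemeister moves to check.
3. A small circle around one point can be slid across the whole surface until it is a small circle around a neighbouring point. Comparing the two values gives the stabilisation formula.

The external inputs to Theorem 1 are the Gay–Kirby theorem, the planar string calculus of pivotal categories [TV, Ch. 2], and the basic property of the pivotal structure on $\mathrm{End}_{(\mathcal C,\mathcal B)}(\mathcal M)$ recalled in Section 2.1.

The state sum also gives a new result, which is proved in Section 5 and is not needed for Theorem 1.

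**Theorem 2.** *The hypothesis of Theorem 1 always holds. More precisely, $\mathrm{av}(S_i)>0$ for each $i$, $\dim\mathcal M\ne0$, and*
$$C_{st}=\frac{\mathrm{av}(S_1)\,\mathrm{av}(S_2)\,\mathrm{av}(S_3)}{(\dim\mathcal M)^3}.$$

Both proofs need only that $\mathcal M$ is indecomposable under the three categories jointly. For indecomposable trimodule categories, this settles the normalisation problem raised at the end of [MMT, §4].

Several of our tools are familiar. The matrix model of Lemma 3 is that of Jones's graph planar algebras [J]; see also [GMPPS]. Weights $d^{\chi}$ occur in Turaev's shadow state sums [T], and [MMT] expected a relation with the two-dimensional state sums of [DKR]. The sliding lemma and the averaging projection of Section 5 are standard [K, KB], and we reprove them. Moving an auxiliary circle over the handles is an idea from [MMT, Lemma 4.31]. Our change is to fix labels at two points.

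## 2. The state sum

### 2.1 One category in place of three

A trace on $\mathcal M$ amounts to nonzero numbers $d_m$, $m\in I$, through the formula
$$\mathrm{tr}_M(f)=\sum_{m\in I}d_m\,\mathrm{Tr}\big(f\text{ acting on }\mathrm{Hom}(m,M)\big).$$
It is a *module trace* for an action of a pivotal category if
$$\mathrm{tr}_{x\rhd M}(f)=\mathrm{tr}_M\big((\mathrm{ev}_x\rhd 1)\circ(1_{x^*}\rhd f)\circ(\widetilde{\mathrm{coev}}_x\rhd 1)\big)\tag{1}$$
for all $f\in\mathrm{End}(x\rhd M)$. Here $\mathrm{ev}_x:x^*\otimes x\to\mathbb 1$ and $\widetilde{\mathrm{coev}}_x:\mathbb 1\to x^*\otimes x$ are duality maps. Their partners in the zigzag identities are $\mathrm{coev}_x$ and $\widetilde{\mathrm{ev}}_x$.

The pivotal structure on $\mathrm{End}_{(\mathcal C,\mathcal B)}(\mathcal M)$ is the one induced by the trace, and (1) holds for it [S, Cor. 4.6]. Since $\Phi$ is pivotal, (1) holds for $\mathcal A$.

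Put
$$\mathcal C_1=\mathcal A,\qquad \mathcal C_2=\mathcal B^{\rm rev},\qquad \mathcal C_3=\mathcal C,\qquad \mathcal Y=\mathcal C_2\boxtimes\mathcal C_3,\qquad \mathcal X=\mathcal C_1\boxtimes\mathcal Y .$$
A $(\mathcal C,\mathcal B)$-bimodule category is the same as a $\mathcal Y$-module category. The formula $(a\boxtimes y)\rhd M=\Phi(a)(y\rhd M)$ makes $\mathcal M$ an $\mathcal X$-module category. Its associator uses the module functor constraint $\Phi(a)(y\rhd-)\cong y\rhd\Phi(a)(-)$, and the pentagon holds because this constraint is multiplicative in $y$ and in $a$. Equation (1) passes to tensor products and direct sums, so it holds for $\mathcal X$.

The arguments below use only that $\mathcal M$ is an indecomposable $\mathcal X$-module category with a module trace.

For $x\in\mathcal X$ and $m,n\in I$, let $x_{mn}=\mathrm{Hom}(m,x\rhd n)$. By semisimplicity,
$$(x\otimes y)_{mn}=\bigoplus_k x_{mk}\otimes y_{kn},\qquad \mathbb 1_{mn}=\delta_{mn}\mathbb C .$$
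Thus $\mathcal X$ acts by matrices of vector spaces. We read string diagrams from top to bottom, and picture $x_{mn}$ as a downward strand with label $m$ on the left of the page and $n$ on the right. A cup or cap has an *inner* label, between its two legs, and an *outer* label. Fix square roots $d_m^{1/2}$.

**Lemma 3.** *One can identify $(x^*)_{nm}$ with $(x_{mn})^*$ so that every cup and cap acts as the usual pairing or copairing of vector spaces, multiplied by $d_{\rm inner}^{1/2}/d_{\rm outer}^{1/2}$.*

*Proof.* Let $\lambda=d_m^{1/2}/d_n^{1/2}$. By the zigzag identities, the component $(x^*)_{nm}\otimes x_{mn}\to\mathbb C$ of $\mathrm{ev}_x$ is a perfect pairing. Choose the identification that makes it $\lambda$ times the usual one. For $f\in\mathrm{End}(x_{mn})\subset\mathrm{End}(x\rhd n)$, equation (1) reads
$$d_m\,\mathrm{Tr}f=d_n\;\mathrm{ev}_x\circ(1\otimes f)\circ\widetilde{\mathrm{coev}}_x .$$
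Hence the corresponding component of $\widetilde{\mathrm{coev}}_x$ is $\lambda$ times the usual copairing. By the zigzag identities, $\mathrm{coev}_x$ and $\widetilde{\mathrm{ev}}_x$ carry the factor $\lambda^{-1}$. ∎

### 2.2 Definition and locality

A *diagram* on a surface is a string diagram without crossings. It consists of oriented strands labelled by objects and small rectangular coupons labelled by morphisms. Every coupon is required to have at least one leg on its top and one on its bottom. A *gap* is the space between two adjacent top legs, or two adjacent bottom legs, of a coupon.

A *box* is a disc in the surface, identified with a rectangle, whose boundary meets the diagram only where strands cross its top or bottom transversally. The contents of a box represent a morphism. A function on diagrams is *local* if

- it is invariant under isotopy, and
- when the diagram outside a box is fixed, it is a linear function of the morphism represented inside the box.

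Let $D$ be an $\mathcal X$-diagram on a closed surface. A *state* $s$ labels each region of the complement of $D$ by an element of $I$. Each strand then carries a space $x_{mn}$. Each coupon carries a tensor, namely the corresponding block of its morphism. Let $\langle D\rangle_s$ be the contraction of these tensors along the strands, where a circle without coupons contributes $\dim x_{mn}$. Define
$$Z(D)=\sum_s\langle D\rangle_s\prod_{m\in I}d_m^{\,e_m},\qquad e_m=\sum_{R:\ s(R)=m}\Big(\chi(R)-\tfrac12\#\{\text{gaps in }R\}\Big).\tag{2}$$

**Lemma 4.** *$Z$ is local. So is the part of the sum with prescribed labels at finitely many marked points, as a function of diagrams in the complement of those points.*

*Proof.* Isotopy invariance is clear. Let $Q$ be a box, and arrange its contents as a sequence of cups, caps and upright coupons. Given a state, let $t_m$ be half the number of cups and caps in $Q$ with inner label $m$, minus half the number with outer label $m$.

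By Lemma 3, the block of the morphism in $Q$ with given labels on $\partial Q$ is
$$\sum_s\langle D\cap Q\rangle_s\prod_m d_m^{\,t_m},$$
where $s$ runs over the states on $Q$ that extend those labels. It therefore suffices to show that $e_m-t_m$ does not depend on the interior of $Q$.

By additivity of $\chi$, this follows from
$$e_m(Q)=t_m+\tfrac12\big(\nu_m^{\rm top}+\nu_m^{\rm bot}\big).\tag{3}$$
Here $e_m(Q)$ is defined as in (2) using the regions of $Q$, and $\nu_m^{\rm top}$, $\nu_m^{\rm bot}$ count the intervals labelled $m$ on the top and bottom edges.

To prove (3), start with the bottom edge just below the top edge, where both sides equal $\nu_m^{\rm top}$, and lower it. Each event changes the quantities for the label concerned as follows.

| Position of the label | $\Delta e$ | $\Delta t$ | $\Delta\nu^{\rm bot}$ |
|---|---|---|---|
| inside a cap | $1$ | $1/2$ | $1$ |
| outside a cap | $0$ | $-1/2$ | $1$ |
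| inside a cup | $0$ | $1/2$ | $-1$ |
| outside a cup | $-1$ | $-1/2$ | $-1$ |
| top gap of a coupon | $-1/2$ | $0$ | $-1$ |
| bottom gap of a coupon | $1/2$ | $0$ | $1$ |

In every row, $\Delta e=\Delta t+\frac12\Delta\nu^{\rm bot}$. ∎

### 2.3 Superposing the colours

Let $D_i$ be a $\mathcal C_i$-diagram for $i=1,2,3$, the three being in general position. Their union becomes an $\mathcal X$-diagram as follows. View each crossing with both strands pointing down. Replace it by the coupon $x\otimes y\to y\otimes x$ given by the identity of $x\boxtimes y$. By Section 2.1, this coupon acts on $\mathcal M$ by the coherence isomorphism of the bimodule category or of a bimodule functor, or by its inverse. This is the label that [MMT] give to the crossing.

**Lemma 5.** *$Z(D_1\cup D_2\cup D_3)$ is a local function of each $D_i$ separately. The same holds with prescribed labels at marked points.*

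*Proof.* Along a horizontal line in a box, the tensor product of the strand labels is canonically $x_1\boxtimes x_2\boxtimes x_3$, where $x_i$ is the product of the labels of colour $i$. In these terms a crossing is the identity, and a cup, cap or coupon of colour $i$ acts in the $i$-th factor only. So the box represents $f_1\boxtimes f_2\boxtimes f_3$, where $f_i$ is the morphism represented by $D_i$ alone.

A box for $D_i$ becomes a box for the union after we perturb it and move its corners along its boundary. By Lemma 4, $Z$ is then a linear function of $f_i$. In particular, $Z$ is unchanged by an isotopy of $D_i$ alone that is supported in a box. Every isotopy of $D_i$ can be broken into such isotopies, with generic intermediate positions. ∎

## 3. Invariance

In a spherical fusion category, an *$\omega$-circle* is the formal sum, over simple objects $a$, of $d_a$ times a circle labelled $a$. To *slide* a strand over a circle is to replace the strand by its band sum with a parallel copy of the circle.

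**Lemma 6.** *A local function of diagrams in a spherical fusion category is unchanged when an $\omega$-circle is reversed, or when another strand slides over it.*

*Proof.* On a circle labelled $a$, insert the isomorphism $a\to a^{**}$ and its inverse, with a reversed strand labelled $a^*$ between them. Carry one coupon around the circle and cancel it against the other. This gives the reversed circle labelled $a^*$. Since $d_{a^*}=d_a$, the first claim follows.

For the second claim, semisimplicity gives, for any object $w$,
$$1_w=\sum_{b\text{ simple}}d_b\sum_\mu\iota_\mu\circ\pi_\mu,\tag{4}$$
where $\iota_\mu:b\to w$ and $\pi_\mu:w\to b$ are bases dual under the trace.

Bring the sliding strand, labelled $x$, next to the circle, labelled $a$. Orient the circle so that both point down there. Suppose that $x$ is on the left; the other case is the mirror image. Apply (4) to $w=x\otimes a$, and carry $\iota_\mu$ around the circle until it is just above $\pi_\mu$. This drags the $x$-strand along the circle. The circle is now labelled $b$, except for a short arc labelled $a$ from $\iota_\mu$ to $\pi_\mu$.

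Bending the two $x$-legs turns these coupons into
$$\iota'_\mu=(\mathrm{ev}_x\otimes1)(1\otimes\iota_\mu):x^*\otimes b\to a,\qquad \pi'_\mu=(1\otimes\pi_\mu)(\widetilde{\mathrm{coev}}_x\otimes1):a\to x^*\otimes b .$$
These are again dual bases, because $\iota'_\mu\pi'_\nu$ is the partial trace of $\iota_\mu\pi_\nu$. By (4),
$$\sum_a d_a\sum_\mu\pi'_\mu\circ\iota'_\mu=1_{x^*\otimes b}.$$
What remains is the slid strand and a circle labelled $b$ with weight $d_b$, which is an $\omega$-circle. ∎

For a triple $T$, define $Z(T)$ by making every curve of colour $i$ an $\omega$-circle of $\mathcal C_i$. It is invariant under diffeomorphisms by (2). By Lemmas 5 and 6, it is independent of the orientations of the curves and invariant under isotopies and handle slides in each colour. Only stabilisation remains.

Choose a base point $p$ off the curves. Let $Z_m(T)$ be the part of $Z(T)$ in which the region of $p$ has label $m$.

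**Lemma 7.** *For every based triple $T$, the number $z(T)=Z_m(T)/d_m^2$ is independent of $m$. For every triple $U$,*
$$Z(U\#T)=z(T)\,Z(U).$$

*Proof.* Choose a second point $q$ in the region of $p$. Fix $m,n\in I$, a colour $i$, and an object $x\in\mathcal C_i$. Add a small circle of colour $i$ and label $x$ around $p$. Prescribe the label $m$ at $p$ and the label $n$ at $q$, and orient the circle so that it carries $x_{mn}$. The circle creates a disc labelled $m$ and lowers the Euler characteristic of the region of $q$ by one. By (2), the value is
$$\dim(x_{mn})\,\frac{d_m}{d_n}\,Z_n(T).$$

The curves of colour $i$ cut the surface into a sphere with holes. Expand the circle across this sphere, never crossing $p$ or $q$, until it is a small circle around $q$. Passing a hole is a slide over an $\omega$-circle of colour $i$, so by Lemmas 5 and 6 the value does not change. At the end it is
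$$\dim(x_{mn})\,\frac{d_n}{d_m}\,Z_m(T).$$
Hence $Z_m(T)/d_m^2=Z_n(T)/d_n^2$ whenever $x_{mn}\ne0$ for some $x$ in some $\mathcal C_i$. Since $\mathcal M$ is indecomposable, such pairs $(m,n)$ connect all of $I$.

A state on $U\#T$ is a pair of states that agree at the two base points. Joining the two base regions lowers their total Euler characteristic by two. Therefore
$$Z(U\#T)=\sum_m d_m^{-2}\,Z_m(U)\,Z_m(T)=z(T)\,Z(U).\qquad∎$$

## 4. Comparison with the averaged evaluation

It remains to check that $Z$ is the number defined in [MMT, Defs 4.17, 4.20, 4.25]. That definition is as follows.

Label the curves of $T$ by simple objects. Choose a wedge $G$ of $2g$ loops at $p$, in general position with respect to $T$, that cuts the surface into a polygon $P$. Label the components of $G\setminus T$ by elements of $I$, and let $m_0$ be the label at $p$.

At each point of $G\cap T$, a strand $x$ has a left label $l$ and a right label $r$. Label the two copies of this point on $\partial P$ by trace-dual basis vectors of $\mathrm{Hom}(l,x\rhd r)$ and $\mathrm{Hom}(x\rhd r,l)$. Open $\partial P$ at a copy of $p$ and straighten it to a vertical line on the right of the diagram. The diagram is now an endomorphism of $m_0$. Take its trace.

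Multiply by the dimension of the label of each component of $G\setminus T$, and by $d_{m_0}^{-1}$ for each loop of $G$ that misses $T$. These factors amount to $\prod_m d_m^{\chi(G_m)}$, where $G_m$ is the part of $G\setminus T$ labelled $m$. Finally, multiply by the dimensions of the curve labels and sum over all labels and bases. The result is $\mathrm{av}(T)$.

For the punctured diagram $T'$, the number $\mathrm{av}_m(T')$ is obtained by fixing $m_0=m$ and omitting the factor $d_{m_0}$ for the component containing $p$.

**Lemma 8.** *$\mathrm{av}(T)=Z(T)$ and $\mathrm{av}_m(T')=Z_m(T)/d_m$.*

*Proof.* Let $l_m$ and $r_m$ count the points of $G\cap T$ with left label $m$ and right label $m$, respectively. Expand the definition using Lemma 3. For fixed curve labels, a state $s$ contributes $\langle T\rangle_s\prod_m d_m^{\,e'_m}$, where
$$e'_m=t_m+\delta_{m,m_0}-l_m+\chi(G_m).$$
The four terms come from the cups and caps, the final trace, the dual bases, and the explicit dimension factors. For the third term, note that the trace pairing is $d_l$ times the composition pairing into $\mathrm{End}(l)=\mathbb C$.

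Now regard $P$ as a rectangle with all strand ends on its right side, and repeat the proof of (3). The top and bottom are single intervals labelled $m_0$. There are two new events, both affecting the right label of a strand. A strand leaving the right side has $(\Delta e,\Delta\nu^{\rm bot})=(1,1)$, and one arriving there has $(0,-1)$. Each adds $\frac12$ to the right-hand side of (3), and each point of $G\cap T$ gives one event of each kind. Thus
$$e_m(P)=t_m+\delta_{m,m_0}+r_m .$$

Counting the ends of segments shows that $\partial P$ has $l_m+r_m$ segments labelled $m$. Regluing the surface replaces these segments by $G_m$. Hence
$$e_m=e_m(P)-(l_m+r_m)+\chi(G_m)=e'_m .$$
The two sums agree state by state, which gives both claims. ∎

**Proof of Theorem 1.** By Lemmas 7 and 8, $\mathrm{av}_m(S')/d_m=z(S)$ is independent of $m$. By Section 3, $\mathrm{av}=Z$ is invariant under diffeomorphisms, isotopies and handle slides. By Lemma 7, the move $T\mapsto T\#S$ multiplies it by $z(S)=\xi^3$, and this move raises the genus by three. So $\xi^{-g}\,\mathrm{av}(T)$ is invariant under all the Gay–Kirby moves. ∎

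## 5. The hypothesis always holds

We use two standard facts about fusion categories over $\mathbb C$:

- dimensions of objects in a spherical fusion category are real [ENO, Cor. 2.10];
- the category of module endofunctors of a finite semisimple module category is semisimple [ENO, Thm 2.16].

Let $\mathcal N=\mathrm{End}_{\mathcal C_1}(\mathcal M)$. The form $\langle F,F'\rangle=\dim\mathrm{Hom}_{\mathcal N}(F,F')$ is positive definite on $K_0(\mathcal N)\otimes\mathbb R$. For $y\in\mathcal Y$, the crossings $\sigma_a:a\otimes y\to y\otimes a$, $a\in\mathcal C_1$, make $\hat y=y\rhd-$ an object of $\mathcal N$. The functor $y\mapsto\hat y$ is monoidal. Put
$$\Omega=\sum_{y\text{ simple}}d_y\,[\hat y]\ \in K_0(\mathcal N)\otimes\mathbb R .$$

**Lemma 9.** $\displaystyle Z(S_1)=\dim\mathcal C_1\cdot\langle\mathrm{id},\Omega\rangle=\frac{\dim\mathcal C_1}{\dim\mathcal Y}\,\langle\Omega,\Omega\rangle>0.$

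*Proof.* **The torus computes a trace.** Orient the two parallel curves of $S_1$ in the same direction. By locality we may merge them into one curve, labelled by a simple object $y\in\mathcal Y$ with weight $d_y$. Label the remaining curve by $a$, and orient it so that the single coupon is $\sigma_a$. There is one region, a disc with two gaps, so all $e_m$ vanish. The value of this diagram is the sum over $m$ of the full contraction of the block
$$a_{mm}\otimes y_{mm}\to y_{mm}\otimes a_{mm}$$
of $\sigma_a$.

Matrices of vector spaces, with the cups and caps of Lemma 3, form a pivotal category. In it, $H_y=\mathrm{Hom}(\mathbb 1,y)=\bigoplus_m y_{mm}$ is the space of all natural transformations $\mathrm{id}\Rightarrow\hat y$. Define $L_a:H_y\to H_y$ by encircling $f\in H_y$ with an $a$-circle that crosses the $y$-strand once:
$$L_af=(1_y\otimes\widetilde{\mathrm{ev}}_a)\,(\sigma_a\otimes1_{a^*})\,(1_a\otimes f\otimes1_{a^*})\,\mathrm{coev}_a .$$
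In the diagonal block $y_{mm}\to y_{mm}$ all labels equal $m$, so the cup and cap carry the factor $1$. Hence the value of the torus diagram is $\mathrm{Tr}\,L_a$. With $L=\sum_a d_aL_a$, we obtain
$$Z(S_1)=\sum_y d_y\,\mathrm{Tr}(L|H_y).$$

**$L$ is a multiple of a projection.** An element $f\in H_y$ lies in $\mathrm{Hom}_{\mathcal N}(\mathrm{id},\hat y)$ exactly when
$$\sigma_x\circ(1_x\otimes f)=f\otimes1_x\qquad\text{for all }x\in\mathcal C_1 .$$
This says that strands of colour 1 can pass across $f$. For such $f$ the circle can be pulled off, so $Lf=(\dim\mathcal C_1)f$.

For arbitrary $f$, superpose $\mathcal C_1$-diagrams on the rectangle containing $f$ and its $y$-strand, keeping them away from $f$. The resulting morphism is a local function of the $\mathcal C_1$-diagram, by the proof of Lemma 5. By Lemma 6, a strand of colour 1 passes across $Lf$ by sliding over the $\omega$-circle. So $Lf\in\mathrm{Hom}_{\mathcal N}(\mathrm{id},\hat y)$.

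It follows that $\mathrm{Tr}(L|H_y)=\dim\mathcal C_1\cdot\langle\mathrm{id},\hat y\rangle$, which proves the first equality.

**Positivity.** For $w\in\mathcal Y$, Frobenius reciprocity gives $[w]\sum_y d_y[y]=d_w\sum_y d_y[y]$ in $K_0(\mathcal Y)\otimes\mathbb R$. Therefore
$$\langle\hat y,\Omega\rangle=\langle\mathrm{id},\widehat{y^*}\,\Omega\rangle=d_y\,\langle\mathrm{id},\Omega\rangle .$$
Multiplying by $d_y$ and summing gives $\langle\Omega,\Omega\rangle=\dim\mathcal Y\cdot\langle\mathrm{id},\Omega\rangle$, which is the second equality.

Finally, fix $m\in I$. By (1), the additive map $[F]\mapsto\mathrm{tr}(1_{F(m)})$ sends $\Omega$ to $d_m\dim\mathcal Y\ne0$. So $\Omega\ne0$ and $\langle\Omega,\Omega\rangle>0$. ∎

**Proof of Theorem 2.** The proof of Lemma 9 uses only the $\mathcal X$-module structure and its trace, so it applies to each of the three colours. Thus $\mathrm{av}(S_i)=Z(S_i)>0$ for $i=1,2,3$.

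By Lemma 7, every based triple satisfies $Z(T)=\sum_m Z_m(T)=z(T)\dim\mathcal M$. Taking $T=S_1$ shows that $\dim\mathcal M\ne0$. So $z=Z/\dim\mathcal M$, and Lemma 7 says that $z$ is multiplicative under connected sum. Therefore
$$\frac{\mathrm{av}_m(S')}{d_m}=z(S)=\frac{Z(S_1)\,Z(S_2)\,Z(S_3)}{(\dim\mathcal M)^3}\ne0 .\qquad∎$$

## References

- **[CCC]** J. Chaidez, J. Cotler, S. X. Cui, *4-manifold invariants from Hopf algebras*, Algebr. Geom. Topol. 22 (2022); arXiv:1910.14662.
- **[DKR]** A. Davydov, L. Kong, I. Runkel, *Field theories with defects and the centre functor*, arXiv:1107.0495.
- **[ENO]** P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005), 581–642.
- **[GK]** D. Gay, R. Kirby, *Trisecting 4-manifolds*, Geom. Topol. 20 (2016), 3097–3132.
- **[GMPPS]** P. Grossman, S. Morrison, D. Penneys, E. Peters, N. Snyder, *The Extended Haagerup fusion categories*, arXiv:1810.06076.
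- **[J]** V. F. R. Jones, *The planar algebra of a bipartite graph*, in Knots in Hellas '98, World Scientific, 2000.
- **[K]** A. Kirillov Jr., *String-net model of Turaev–Viro invariants*, arXiv:1106.6033.
- **[KB]** A. Kirillov Jr., B. Balsam, *Turaev–Viro invariants as an extended TQFT*, arXiv:1004.1533.
- **[Me]** C. Meusburger, *State sum models with defects based on spherical fusion categories*, arXiv:2205.06874.
- **[MMT]** C. Meusburger, V. Mulevičius, F. Torzewska, *Categorical 4-manifold invariants from trisection diagrams*, arXiv:2511.19384.
- **[Mo]** T. Mochida, *Non-degeneracy of Hopf triplets*, arXiv:2610.36632.
- **[S]** G. Schaumann, *Traces on module categories over fusion categories*, J. Algebra 379 (2013); arXiv:1206.5716.
- **[T]** V. Turaev, *Quantum Invariants of Knots and 3-Manifolds*, de Gruyter, 1994.
- **[TV]** V. Turaev, A. Virelizier, *Monoidal Categories and Topological Field Theory*, Progress in Mathematics 322, Birkhäuser, 2017.
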